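\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Pro}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Bounded degree and unimodality]{On bounded degree graphs with unimodal independence polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $i_k(G)$ count the $k$-element independent sets of a graph $G$, and let $I(G,x)=\sum_k i_k(G)x^k$. We determine which degree bounds force this polynomial to be unimodal for large graphs. It is unimodal for all but finitely many graphs of maximum degree at most $5$. For every $\Delta\ge 6$ it fails to be unimodal for infinitely many connected $\Delta$-regular bipartite graphs. More generally, the threshold for the unimodality of $(i_k(G)\lambda^k)_k$ is the uniqueness threshold of the hard-core model on the regular tree.

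We also show that forbidding a connected induced subgraph $H$ forces unimodality for large graphs of any bounded degree if and only if $H$ is a path or a subdivided claw.
\end{abstract}

\maketitle

\section{Introduction}

For a finite simple graph $G$, write $i_k(G)$ for the number of its independent sets with $k$ vertices. These numbers are the coefficients of the \emph{independence polynomial}
\[
 I(G,x)=\sum_{k\ge 0}i_k(G)x^k .
\]
A sequence $(b_k)$, or a polynomial with these coefficients, is \emph{unimodal} if the sequence first weakly increases and then weakly decreases. It is \emph{log-concave} if $b_k^2\ge b_{k-1}b_{k+1}$ for all $k$. For positive coefficients, real-rootedness implies log-concavity, which implies unimodality.

Alavi, Malde, Schwenk and Erd\H{o}s \cite{AMSE} showed that the coefficients $i_1(G),i_2(G),\dots$ can come in any order of size, and they asked about trees and forests. Much work since then has tried to identify the graphs for which $I(G,x)$ is unimodal. Claw-free graphs are log-concave by a theorem of Hamidoune \cite{Ham}, and real-rooted by a theorem of Chudnovsky and Seymour \cite{CS}. Bencs \cite{Ben} transferred real-rootedness to several families of trees by means of stable-path trees. General trees need not be log-concave \cite{KL}. Nevertheless, Fang, Lu, Nevo, Yao and Zheng \cite{FLNYZ} recently proved unimodality for all large forests, and Zhang and Li proved it for all forests (see \cite{LVZ}). Levit and Mandrescu \cite{LM} conjectured it for bipartite graphs, which Bhattacharyya and Kahn \cite{BK} disproved with a dense example. For regular bipartite graphs, Galvin \cite{Gal} obtained partial unimodality results.

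This paper settles the question for large graphs of bounded degree.

\begin{Th}\label{th:main}
All but finitely many graphs of maximum degree at most $5$ have a unimodal independence polynomial. For every $\Delta\ge 6$, infinitely many connected $\Delta$-regular bipartite graphs have an independence polynomial that is not unimodal.
\end{Th}

As far as we know, the first statement is new even for cubic graphs, and the second even without the words ``connected'' and ``bipartite''. The change between $5$ and $6$ comes from the number
\[
 \lambda_c(\Delta)=\frac{(\Delta-1)^{\Delta-1}}{(\Delta-2)^{\Delta}},
\]
the uniqueness threshold of the hard-core model on the $\Delta$-regular tree. It decreases with $\Delta$, and $\lambda_c(5)=256/243>1>3125/4096=\lambda_c(6)$. Thus Theorem~\ref{th:main} is the case $\lambda=1$ of the next result. We say that $(b_k)$ \emph{contains} a permutation $\pi$ of $\{1,\dots,m\}$ if there are indices $k_1<\dots<k_m$ such that $b_{k_i}<b_{k_j}$ whenever $\pi(i)<\pi(j)$.

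\begin{Th}\label{th:tilt}
Let $\Delta\ge 3$ and $\lambda>0$.
\begin{enumerate}
\item If $\lambda<\lambda_c(\Delta)$, then $(i_k(G)\lambda^k)_k$ is unimodal for all but finitely many graphs $G$ of maximum degree at most $\Delta$.
\item If $\lambda>\lambda_c(\Delta)$, then for every permutation $\pi$ there are infinitely many connected $\Delta$-regular bipartite graphs $G$ for which $(i_k(G)\lambda^k)_k$ contains $\pi$. In particular, the number of local maxima is unbounded.
\end{enumerate}
\end{Th}

We also find how far the unimodality of claw-free graphs extends. A graph is \emph{$H$-free} if it has no induced copy of $H$. A \emph{subdivided claw} is a tree with exactly three leaves.

\begin{Th}\label{th:H}
For a connected graph $H$ the following are equivalent.
\begin{enumerate}
\item For every $\Delta$, all but finitely many $H$-free graphs of maximum degree at most $\Delta$ have a unimodal independence polynomial.
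\item $H$ is a path or a subdivided claw.
\end{enumerate}
\end{Th}

\subsection{Methods and motivations}

Real-rootedness is a condition on all the zeros. The positive results above come from a criterion that concerns only the zeros near one interval. A class of graphs is \emph{hereditary} if it is closed under induced subgraphs.

\begin{Th}\label{th:crit}
Let $\cG$ be a hereditary class of graphs of bounded maximum degree, and let $\lambda>0$. Suppose that some open subset of $\mathbb{C}$ containing $[0,\lambda]$ contains no zero of $I(G,x)$ for any $G\in\cG$. Then $(i_k(G)\lambda^k)_k$ is unimodal for all but finitely many $G\in\cG$.
\end{Th}

Up to an index somewhat beyond the mode, a Fourier argument gives log-concavity. This part follows the local limit theorem of Jain, Perkins, Sah and Sawhney \cite{JPSS}; a central range is also treated separately for forests in \cite{FLNYZ}. The difficulty lies in the remaining coefficients. They correspond to values of $x$ where zeros may accumulate, and log-concavity can fail there (Corollary~\ref{cor:density}).

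We show that a typical independent set of a fixed size looks locally like a sample from the hard-core model, with a parameter that can be read off from the set itself. If the coefficients increased again, this parameter would often lie in the zero-free interval. There the stable-path recursion determines the size of the set, and the size comes out too small. This is a finite version of the equivalence of ensembles \cite{Geo}, and we prove it with an exchangeable pair, as in \cite{Cha}.

For Theorem~\ref{th:tilt}(2) we join many copies of a two-phase gadget of Sly and Sun \cite{Sly,SS} so that almost all of them choose the same phase. We then attach graphs that change the weights of the phases by a bounded factor but change their sizes by a huge amount. Attachments that separate these two effects were used by Galanis, \v{S}tefankovi\v{c} and Vigoda \cite{GSV} to prove computational hardness. Ours are built from Fibonacci-type trees, as in \cite{Ben}. The use of such trees to approach a repelling fixed point is taken from \cite{BGGS}.

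\subsection{Notation}

We write $N[v]$ for the closed neighbourhood of $v$. For $x>0$, the \emph{hard-core measure} $\PP_x=\PP^G_x$ gives each independent set $S$ of $G$ the probability $x^{|S|}/I(G,x)$. Thus $\PP_x(|S|=k)$ is proportional to $i_k(G)x^k$. We put
\[
 m_G(x)=\EE_x|S|=\frac{xI'(G,x)}{I(G,x)},\qquad\text{so that}\qquad xm_G'(x)=\Var_x|S| .
\]
A vertex $v\notin S$ is \emph{free} if $S\cup\{v\}$ is independent, and $F(S)$ is the set of free vertices. Since $\PP_x(v\in S)=x\,\PP_x(v\in F(S))$, we have $m_G(x)=x\,\EE_x|F(S)|\le x|V(G)|$.

We fix $\beta>0$ such that for infinitely many $N$ there is a $3$-regular bipartite graph $X$ on $N$ vertices in which at least $\beta\min(|A|,N-|A|)$ edges leave each vertex set $A$ (see for instance \cite{MSS}). We call these graphs \emph{expanders}.

\subsection{Organization}
Section~\ref{sec:crit} proves Theorem~\ref{th:crit}. Section~\ref{sec:two} constructs regular bipartite graphs with two peaks. Section~\ref{sec:app} derives the other theorems, together with the exact range of log-concavity.

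\section{From zero-freeness to unimodality}\label{sec:crit}

In this section $\cG$ is a hereditary class of graphs of maximum degree at most $\Delta$. We assume that $\lambda_1,\eta>0$ are such that no $I(G,x)$ with $G\in\cG$ has a zero in the open $\eta$-neighbourhood $\Omega$ of $[0,\lambda_1]$. We write $n=|V(G)|$ and $i_k=i_k(G)$. Implied constants do not depend on $G$ or $k$.

\subsection{The initial coefficients}

\begin{Lemma}\label{lem:char}
There is $c>0$ such that for $G\in\cG$, $0<x\le\lambda_1$ and $|t|\le\pi$,
\[
 \bigl|\EE_xe^{it|S|}\bigr|\le e^{-cnxt^2}.
\]
Consequently $\Var_x|S|\ge 2cnx$ and $m_G'(x)\ge 2cn$.
\end{Lemma}

\begin{proof}
Choose greedily a set $U$ of at least $n/(\Delta+1)^3$ vertices at pairwise distance at least $4$. Condition on $S$ outside $\bigcup_{u\in U}N[u]$. The sets $S\cap N[u]$, $u\in U$, are then independent random sets. Each is empty with some probability $a\ge(1+x)^{-\Delta-1}$ and equals $\{u\}$ with probability $xa$. So the characteristic function of its size has modulus at most
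\[
 1-a(1+x)+a|1+xe^{it}|\le 1-\frac{ax(1-\cos t)}{1+x}.
\]
Multiplying over $u\in U$ gives the first claim. The rest follows by letting $t\to0$.
\end{proof}

\begin{Pro}\label{pro:lc}
If $G\in\cG$ is large enough, then $i_k^2>i_{k-1}i_{k+1}$ for all integers $k$ with $1\le k\le m_G(\lambda_1)$.
\end{Pro}

\begin{proof}
Suppose that there is a sequence of counterexamples $(G,k)$ with $n\to\infty$. For fixed $j$ we have $i_j=(1+o(1))n^j/j!$, so necessarily $k\to\infty$. Choose $x\in(0,\lambda_1]$ with $m_G(x)=k$, and put $s=nx\ge k$ and $\varphi(t)=\EE_xe^{it(|S|-k)}$. For $|t|\le\eta/(2\lambda_1)$ we have
\[
 \log\varphi(t)=-ikt+\sum_{\xi}\log\frac{\xi-xe^{it}}{\xi-x},
\]
where $\xi$ runs over the at most $n$ zeros of $I(G,\cdot)$. Since $|\xi-xe^{it}|\ge\eta/2$, the second and third derivatives of each summand are $O(x)$. Hence $\Var_x|S|=O(s)$ and
\[
 \log\varphi(t)=-\tfrac12t^2\Var_x|S|+O(s|t|^3).
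\]
By Lemma~\ref{lem:char} we may pass to a subsequence on which $s^{-1}\Var_x|S|\to\sigma^2\in(0,\infty)$. Then $\varphi(u/\sqrt s)\to e^{-\sigma^2u^2/2}$ for each real $u$. Let $p_j=\PP_x(|S|=j)$. Fourier inversion and dominated convergence, justified by Lemma~\ref{lem:char}, give
\begin{align*}
 s^{3/2}(2p_k-p_{k-1}-p_{k+1})&=\frac{s^{3/2}}{2\pi}\int_{-\pi}^{\pi}\varphi(t)(2-2\cos t)\,dt\\
 &\longrightarrow\frac1{2\pi}\int_{\mathbb{R}}u^2e^{-\sigma^2u^2/2}\,du>0 .
\end{align*}
So eventually $p_k^2>p_{k-1}p_{k+1}$. This is the same as $i_k^2>i_{k-1}i_{k+1}$, a contradiction.
\end{proof}

\subsection{The remaining coefficients}

The next lemma is a form of a theorem of Regts \cite{Reg}. We include a proof because we need uniformity in $x$.

\begin{Lemma}\label{lem:local}
For every $\eps>0$ there is an integer $r$ with the following property. Let $G\in\cG$ and $v\in V(G)$, and let $G'$ be an induced subgraph of $G$ containing all vertices within distance $r$ of $v$. Then
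\[
 \bigl|\PP_x^{G}(v\in S)-\PP_x^{G'}(v\in S)\bigr|\le\eps\qquad(0<x\le\lambda_1).
\]
\end{Lemma}

\begin{proof}
Let $q_{G,v}(x)=I(G-v,x)/I(G,x)$, which equals $\PP_x^G(v\notin S)$ for $x>0$. We have $1-q_{G,v}=xI(G-N[v],x)/I(G,x)$, and $\cG$ is hereditary. So these functions are holomorphic on $\Omega$ and omit $0$ and $1$ on $\Omega\setminus\{0\}$. By Montel's theorem they form a normal family there. Their values at $\lambda_1$ lie in $[0,1]$, so they are locally uniformly bounded on $\Omega\setminus\{0\}$. By the maximum principle the same holds on $\Omega$.

Let $u_1,\dots,u_j$ be the neighbours of $v$, and let $G^i=G-\{v,u_1,\dots,u_{i-1}\}$. The recursion behind the stable-path tree \cite{Ben,ScS,Wei} is
\[
 \frac1{q_{G,v}}=1+x\,\frac{I(G-N[v],x)}{I(G-v,x)}=1+x\prod_{i=1}^jq_{G^i,u_i}.
\]
By induction on $r$, it shows that $q_{G,v}-q_{G',v}$ is divisible by $x^{r+1}$ as a power series. Take any sequence of such differences with $r\to\infty$. It is a normal family on $\Omega$, and every limit vanishes to infinite order at $0$. So the sequence tends to zero uniformly on $[0,\lambda_1]$.
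\end{proof}

We now pass from the hard-core measure to independent sets of a fixed size.

\begin{Lemma}\label{lem:swap}
Let $S$ be uniformly distributed among the independent sets of size $k$ in $G\in\cG$. Let $r\ge1$. For each vertex $v$ let $g_v$ be a real function of $S$ such that $|g_v|\le M$ and $g_v(S)$ depends only on the elements of $S\setminus\{v\}$ within distance $r$ of $v$. Put
\[
 \Phi(S)=|F(S)|\sum_{v\in S}g_v(S)-k\sum_{u\in F(S)}g_u(S).
\]
Then $\EE\,\Phi(S)^2\le Cn^3$, where $C$ depends only on $\Delta$, $r$ and $M$.
\end{Lemma}

\begin{proof}
We have
\[
 \EE\,\Phi(S)^2=\EE\sum_{v\in S}\sum_{u\in F(S)}\bigl(g_v(S)-g_u(S)\bigr)\Phi(S).
\]
There are $O(n)$ pairs $u,v$ at distance at most $r$, and $\Phi=O(n^2)$, so these pairs contribute $O(n^3)$.

For any other pair put $S'=(S\setminus\{v\})\cup\{u\}$. Then $S'$ is independent of size $k$, it contains $u$, and $v\in F(S')$. Moreover $g_u(S')=g_u(S)$ and $g_v(S')=g_v(S)$. The map $(S,v,u)\mapsto(S',u,v)$ is an involution, so these pairs contribute
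\[
 \frac12\,\EE\sum_{v,u}\bigl(g_v(S)-g_u(S)\bigr)\bigl(\Phi(S)-\Phi(S')\bigr).
\]
The number $|F(S)|$ and the two sums in the definition of $\Phi$ are $O(n)$, and each changes by $O(1)$ when $S$ is replaced by $S'$. Hence $\Phi(S)-\Phi(S')=O(n)$, and this contribution is also $O(n^3)$.
\end{proof}

\begin{Pro}\label{pro:tail}
Let $0<\lambda<\lambda_1$. If $G\in\cG$ is large enough, then $\lambda i_{k+1}<i_k$ for every $k\ge m_G(\lambda_1)$ with $i_k>0$.
\end{Pro}

\begin{proof}
Fix $\lambda_2\in(\lambda,\lambda_1)$. By Lemma~\ref{lem:char} there is $\eps>0$, independent of $G$, with
\begin{equation}\label{eq:gap}
 k\ge m_G(\lambda_1)\ge m_G(\lambda_2)+3\eps n .
\end{equation}
Take $r$ from Lemma~\ref{lem:local} for this $\eps$. Let $B_v$ be the ball of radius $r+2$ around $v$. Its \emph{boundary} consists of the vertices at distance exactly $r+2$ from $v$, and the other vertices form its \emph{interior}. Label the vertices of each ball by $1,2,\dots$, giving the centre the label $1$. The labelled graph induced on $B_v$ is the \emph{type} of $v$. There are $O(1)$ types.

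Let $S$ be a uniform independent set of size $k$. For a type $\tau$ and an independent set $J$ of $\tau$, let $N(\tau,J)$ be the number of vertices $v$ of type $\tau$ for which $S\cap B_v$ has label set $J$.

Fix an interior label $j\in J$. Let $g_w(S)$ count the vertices $v$ of type $\tau$ such that $w$ has label $j$ in $B_v$ and $(S\setminus\{w\})\cap B_v$ has label set $J\setminus\{j\}$. These functions satisfy the assumptions of Lemma~\ref{lem:swap}, with radius $2r+4$. All neighbours of an interior vertex lie in the ball, so
\[
 \sum_{w\in S}g_w(S)=N(\tau,J),\qquad\sum_{w\in F(S)}g_w(S)=N(\tau,J\setminus\{j\}).
\]
By Lemma~\ref{lem:swap} and Markov's inequality, with probability $1-O(n^{-1/2})$ we have
\begin{equation}\label{eq:typical}
 \bigl|\,|F(S)|\,N(\tau,J)-k\,N(\tau,J\setminus\{j\})\bigr|\le n^{7/4}
\end{equation}
for all $\tau$, $J$ and $j$ simultaneously.

We claim that \eqref{eq:typical} implies $|F(S)|<k/\lambda_2$ when $n$ is large. Suppose not, and put $x=k/|F(S)|\in(0,\lambda_2]$. Then $|F(S)|\ge3\eps n/\lambda_2$, so \eqref{eq:typical} gives
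\[
 N(\tau,J)=xN(\tau,J\setminus\{j\})+O(n^{3/4}).
\]
Let $K$ be an independent subset of the boundary of $\tau$, and let $\tau_K$ be the subgraph induced by the interior vertices with no neighbour in $K$. Removing interior vertices one at a time, we get
\[
 N(\tau,K\cup L)=x^{|L|}N(\tau,K)+O(n^{3/4})
\]
for every independent set $L$ of $\tau_K$. Therefore
\[
 \sum_{L\ni1}N(\tau,K\cup L)=p(\tau_K)\sum_LN(\tau,K\cup L)+O(n^{3/4}),
\]
where $p(\tau_K)$ is the probability that the centre is occupied in the hard-core measure on $\tau_K$ with parameter $x$. Each $\tau_K$ contains all vertices within distance $r$ of the centre. By Lemma~\ref{lem:local}, $p(\tau_K)$ is thus within $\eps$ of the corresponding probability in $G$, for every vertex of type $\tau$.

Now sum over $\tau$ and $K$. The left side adds up to $|S|=k$, and on the right side every vertex of $G$ is counted once. We obtain
\[
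 k\le m_G(x)+\eps n+O(n^{3/4})\le m_G(\lambda_2)+\eps n+O(n^{3/4}),
\]
which contradicts \eqref{eq:gap}. This proves the claim.

Finally, count in two ways the pairs consisting of an independent $k$-set and one of its free vertices. Since $k\ge3\eps n$, for large $n$ this gives
\[
 (k+1)\frac{i_{k+1}}{i_k}=\EE|F(S)|\le\frac k{\lambda_2}+O(n^{1/2})<\frac k\lambda .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:crit}]
The zero-free set is open, so it contains the $\eta$-neighbourhood of $[0,\lambda_1]$ for some $\lambda_1>\lambda$ and $\eta>0$. Let $G\in\cG$ be large. The ratios $\lambda i_{k+1}/i_k$ decrease on $0\le k\le m_G(\lambda_1)$ by Proposition~\ref{pro:lc}. All later ones are less than $1$ by Proposition~\ref{pro:tail}. So the indices at which the ratio is at least $1$ form an initial segment, and the sequence is unimodal.
\end{proof}

\section{Regular bipartite graphs with two peaks}\label{sec:two}

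In this section we fix $\Delta\ge3$ and $\lambda>\lambda_c(\Delta)$, and put $d=\Delta-1$. Our aim is the following statement.

\begin{Pro}\label{pro:two}
For every $\theta\in(0,1/4]$ there are $c,C>0$ such that the following holds for infinitely many $N$. There are a connected $\Delta$-regular bipartite graph $G$ with $N\le|V(G)|\le CN$ and real numbers $a$ and $\ell\ge N$ such that, under $\PP_\lambda^G$, each of the events
\[
 \bigl||S|-a\bigr|\le\theta\ell,\qquad\bigl||S|-a-\ell\bigr|\le\theta\ell
\]
has probability at least $c$, and the probability that neither occurs is at most $e^{-cN}$.
\end{Pro}

\subsection{Links}

For $x>0$ put $A=(1+x)^d$, and define positive functions $z=z(x)$ and $\zeta=\zeta(x)$ by
\[
 z(1+z)^d=x,\qquad\zeta(1+\zeta)=\frac{x(A+x)}{2A-1}.
\]
Let $p=z/(1+z)$. The inequality $\lambda>\lambda_c(\Delta)$ says that $z(\lambda)>1/(d-1)$, that is, $dp(\lambda)>1$. At $x=\lambda$ we therefore have
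\[
 z(1+z)=\frac{\lambda}{(1+z)^{d-1}}<\frac\lambda2<\zeta(1+\zeta)\le\lambda,
\]
and so
\begin{equation}\label{eq:zeta}
 z(\lambda)<\zeta(\lambda)<\lambda .
\end{equation}

\begin{Def}
Let $\cR$ be the smallest set of functions of $x$ that contains $\zeta$ and is closed under the operation
\begin{equation}\label{eq:op}
 (R_1,\dots,R_d)\longmapsto\frac{x}{(1+R_1)\cdots(1+R_d)} .
\end{equation}
Each $R\in\cR$ is holomorphic near $\lambda$ and satisfies $0<R(\lambda)<\lambda$. We put $D(R)=\lambda R'(\lambda)/(1+R(\lambda))$.

A \emph{link} is a connected bipartite graph $B$ with two \emph{ports}, a first and a second, on opposite sides. The ports have degree $d$ and all other vertices have degree $\Delta$. For $i,j\in\{0,1\}$, the graph $B^{ij}$ is $B$ with the first port deleted if $i=1$ and the second port deleted if $j=1$.
\end{Def}

\begin{Lemma}\label{lem:link}
For every $R\in\cR$ there is a sequence of links $B$ along which, for all $i,j\in\{0,1\}$,
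\begin{align*}
 I(B^{ij},\lambda)/I(B,\lambda)&\longrightarrow(1+R(\lambda))^{-i}(1+\zeta(\lambda))^{-j},\\
 m_{B^{ij}}(\lambda)-m_B(\lambda)&\longrightarrow-iD(R)-jD(\zeta).
\end{align*}
\end{Lemma}

\begin{proof}
We show that $I(B^{ij},x)/I(B,x)\to(1+R)^{-i}(1+\zeta)^{-j}$ uniformly in a complex neighbourhood of $\lambda$. The second limit then follows by taking logarithmic derivatives.

Delete one edge from $K_{\Delta,\Delta}$, and regard its ends as ports. Form a link $C_L$, called a \emph{chain}, from $L$ copies of this graph by joining the second port of each copy to the first port of the next. With rows and columns indexed by $0,1$, we have
\[
 I(C_L^{ij},x)=\bigl((EM)^LE\bigr)_{ij},\qquad
 E=\begin{pmatrix}1&1\\1&0\end{pmatrix},\quad
 M=\begin{pmatrix}2A-1&xA\\xA&x^2\end{pmatrix}.
\]
For $x>0$ the matrix $EM$ is positive, and the equation defining $\zeta$ says that $(1+\zeta,1)^{\mathsf T}$ is an eigenvector. By the Perron--Frobenius theorem its eigenvalue is simple and strictly dominant, and this persists for complex $x$ near $\lambda$. Since $(EM)^LE$ is symmetric, it follows that
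\begin{equation}\label{eq:chain}
 I(C_L^{ij},x)/I(C_L,x)\longrightarrow(1+\zeta)^{-i-j}.
\end{equation}
This settles the case $R=\zeta$.

Any other $R\in\cR$ is described by a rooted tree $T$ in which each vertex $v$ has $d_v\le d$ children, with $\zeta$ substituted for the missing ones. Let $Z_0$ be the independence polynomial of $T$ with vertex weights $x(1+\zeta)^{d_v-d}$, and let $Z_1$ be that of $T$ with its root deleted. The usual recursion on trees gives $Z_0/Z_1=1+R$.

Take a second copy $T'$ of $T$, with the sides of the bipartition exchanged. Connect each vertex $v$ of $T$ to its copy $v'$ through $d-d_v$ chains $C_L$, joining one port of each chain to $v$ and the other to $v'$. Join the root of $T'$ to one port of one more chain. The result is a link $B$. Its first port is the root of $T$, and its second port is the unused port of the last chain.

Sum over the vertices inside the chains, and divide by $I(C_L,x)$ once for each chain. By \eqref{eq:chain}, $I(B^{ij},x)$ so normalized converges to $Z_i(1+\zeta)^{-j}$ times a factor that does not depend on $i,j$ and is positive at $\lambda$. This proves the claim.
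\end{proof}

\begin{Lemma}\label{lem:unbounded}
We have $\sup_{R\in\cR}|D(R)|=\infty$.
\end{Lemma}

\begin{proof}
Call a function $y$, holomorphic near $\lambda$, \emph{attainable} if $(y(\lambda),y'(\lambda))$ lies in the closure of $\{(R(\lambda),R'(\lambda)):R\in\cR\}$. Attainable functions are closed under \eqref{eq:op}. It suffices to find attainable functions with arbitrarily large $|y'(\lambda)|$.

First we show that $z$ is attainable, using the recursion of the $d$-ary Fibonacci trees. Let $R_1=\dots=R_d=\zeta$ and $R_n=x/\prod_{i=1}^d(1+R_{n-i})$ for $n>d$. The products $I_n=\prod_{i\le n}(1+R_i)$, with $I_0=1$, satisfy
\[
 I_n=I_{n-1}+xI_{n-d-1}\qquad(n>d).
\]
For $x>0$ this recurrence has positive initial values and a primitive nonnegative companion matrix, whose Perron eigenvalue is $1+z$. Hence $1+R_n=I_n/I_{n-1}\to1+z$, uniformly near $\lambda$.

It follows that both of the maps
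\[
 g_x(y)=\frac{x}{(1+z)^{d-1}(1+y)}=\frac{z(1+z)}{1+y},\qquad f_x(y)=\frac{x}{(1+y)^d}
\]
preserve attainability. Both fix $z$, with multipliers $-p$ and $-dp$ respectively. The iterates $y_n=g_x^n(\zeta)$ satisfy
\begin{equation}\label{eq:mobius}
 \frac{y_n-z}{y_n+1+z}=(-p)^n\,\frac{\zeta-z}{\zeta+1+z}.
\end{equation}

Since $dp(\lambda)>1$, Koenigs' linearization theorem with a parameter applies to $f_x$ (see \cite[\S8]{Mil}). It gives a function $\Psi_x(w)$, holomorphic near $(x,w)=(\lambda,0)$, with
\[
 \Psi_x(0)=z,\qquad\partial_w\Psi_x(0)=1,\qquad f_x(\Psi_x(w))=\Psi_x(-dp\,w).
\]
Fix $\rho>0$ so small that these are valid, and $|\partial_w\Psi_x(w)|\ge1/2$, for $x$ near $\lambda$ and $|w|\le2\rho$. By \eqref{eq:mobius} and \eqref{eq:zeta}, for large $n$ we have $y_n=\Psi_x((-p)^nv_n)$, where $v_n$ converges uniformly near $\lambda$ to a function that does not vanish at $\lambda$.

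For large $n$, let $h\ge0$ be the largest integer such that $W=(-dp)^h(-p)^nv_n$ satisfies $|W(\lambda)|\le\rho$. Then $\Psi_x(W(x))=f_x^h(y_n)$ is attainable. We have $|W(\lambda)|>\rho/(dp(\lambda))$, and since $p'(\lambda)>0$,
\[
 \frac{W'(\lambda)}{W(\lambda)}=(n+h)\frac{p'(\lambda)}{p(\lambda)}+O(1)\longrightarrow\infty .
\]
As $\partial_x\Psi$ is bounded and $|\partial_w\Psi|\ge1/2$, the derivative of $\Psi_x(W(x))$ at $\lambda$ is unbounded.
\end{proof}

\subsection{The construction}

We use the following gadget, obtained by deleting a few edges from the bipartite double cover of a random regular graph.

\begin{Th}[Sly and Sun {\cite[Section 4]{SS}}]\label{th:SS}
For $\Delta\ge3$ and $\lambda>\lambda_c(\Delta)$ there are numbers $0<q^-<q^+<1$ with the following property. For every $\eps>0$ and every even $\kappa\ge2$ there are a bipartite graph $\Gamma$, sets $W^+,W^-$ of $\kappa$ \emph{terminals} each, one set on each side, and a function $Y$ from the independent sets of $\Gamma$ to $\{+,-\}$, such that:
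\begin{enumerate}
\item the terminals have degree $\Delta-1$ and all other vertices have degree $\Delta$;
\item for $y\in\{+,-\}$ and $\tau\subseteq W=W^+\cup W^-$,
\[
 e^{-\eps}\le\frac{\PP_\lambda^\Gamma\bigl(Y(S)=y,\ S\cap W=\tau\bigr)}{\frac12Q^y(\tau)}\le e^{\eps}.
\]
\end{enumerate}
Here $Q^y$ is the product measure that includes each vertex of $W^+$ with probability $q^y$ and each vertex of $W^-$ with probability $q^{-y}$.
\end{Th}

\begin{proof}[Proof of Proposition~\ref{pro:two}]
We identify the \emph{phases} $+,-$ with $1,-1$.

\smallskip\noindent\emph{Step 1: the constants.} Put
\[
 \gamma=\frac{q^+-q^-}{1+\lambda},\qquad\delta=\frac{\theta\gamma}4,\qquad\eps=\frac{\delta^2}4,\qquad
 J=\log\frac{(1-q^+q^-)^2}{(1-(q^+)^2)(1-(q^-)^2)} .
\]
The numerator in $J$ exceeds the denominator by $(q^+-q^-)^2$, so $J>0$. For $u\ge0$ and $R\in\cR$ let
\[
 \Theta(u)=\frac{1+(1-q^+)u}{1+(1-q^-)u},\qquad h(R)=\frac12\log\frac{\Theta(R(\lambda))}{\Theta(\zeta(\lambda))}.
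\]
The function $\Theta$ is strictly decreasing, and $|h(R)|\le h_*:=\frac12\log\frac{1-q^-}{1-q^+}$ for all $R$. Let $\zeta_1=x/(1+\zeta)^d\in\cR$. By \eqref{eq:zeta} we have $\zeta_1(\lambda)<z(\lambda)<\zeta(\lambda)$, so $h(\zeta_1)>0$. Choose positive integers $s$ and then $t$ such that
\[
 s\,h(\zeta_1)\ge h_*+1,\qquad tJ\beta\delta\ge2(s+1)h_*+2,\qquad 3t+s+1\text{ is even}.
\]
Take $\Gamma$ from Theorem~\ref{th:SS} with $\kappa=3t+s+1$.

Call a link an \emph{$R$-link} if it attains the first limit in Lemma~\ref{lem:link} up to a factor $e^{\pm\eps/(s+1)}$ and the second up to an error $1$. Fix a $\zeta_1$-link $B_1$, and put
\[
 C_0=|V(\Gamma)|+s|V(B_1)|+|D(\zeta)|+2 .
\]
Only now do we use Lemma~\ref{lem:unbounded}: choose $R\in\cR$ with $|D(R)|\ge2C_0/(\theta\gamma)$, and fix an $R$-link $B$.

\smallskip\noindent\emph{Step 2: the graphs.} Let $X$ be an expander on $N$ vertices, with $N$ large. Take a copy $\Gamma_v$ of $\Gamma$, with terminals $W_v^\pm$, for each vertex $v$ of $X$. Use every terminal exactly once, as follows.
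\begin{itemize}
\item For each edge $vw$ of $X$, add $t$ edges between $W_v^+$ and $W_w^-$ and $t$ edges between $W_v^-$ and $W_w^+$.
\item For each $v$, take a copy of $B$. Join its first port to a terminal $u_v\in W_v^+$ and its second port to a terminal in $W_v^-$.
\item For each $v$, take $s$ copies of $B_1$. Either join all their first ports to $W_v^+$ and their second ports to $W_v^-$, or do the reverse.
\end{itemize}
Order the vertices of $X$. For $0\le b\le N$, let $G_b$ be the graph in which the first option is used at the first $b$ vertices and the reverse option elsewhere. Each $G_b$ is $\Delta$-regular and bipartite, with $O(N)$ vertices.

\smallskip\noindent\emph{Step 3: two phases.} Let $S$ have law $\PP=\PP_\lambda^{G_b}$. Put $Y_v=Y(S\cap\Gamma_v)$ and $\tau_v=S\cap(W_v^+\cup W_v^-)$. The probability of a value of $(Y_v,\tau_v)_v$ is proportional to the product of
\begin{itemize}
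\item the probabilities in Theorem~\ref{th:SS}(2), one for each $v$;
\item the indicator that no edge between two copies of $\Gamma$ has both ends in $S$;
\item a factor $I(B'^{\,ij},\lambda)/I(B',\lambda)$ for each link $B'$, where $i,j$ record whether the two terminals joined to it are in $S$.
\end{itemize}
Define a probability measure $\widetilde\PP$ by replacing the factors of the first kind by $\frac12Q^{Y_v}(\tau_v)$, and those of the third kind by their limits from Lemma~\ref{lem:link}. This changes every weight by a factor within $e^{\pm2\eps N}$. So the probability of any event, and also the ratio of two probabilities, changes by a factor within $e^{\pm4\eps N}$.

Under $\widetilde\PP$ we can sum out the terminals. An edge of $X$ gives the factor $(1-q^+q^-)^{2t}$ if the phases at its ends agree, and $(1-(q^+)^2)^t(1-(q^-)^2)^t$ otherwise. A terminal with probability $q$ joined to a port with limiting factor $(1+u)^{-1}$ gives $(1+(1-q)u)/(1+u)$. Hence the law of $(Y_v)_v$ is proportional to
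\begin{equation}\label{eq:ising}
 \exp\Bigl(-tJ\,\bigl|\{vw\in E(X):Y_v\ne Y_w\}\bigr|+\sum_vh_vY_v\Bigr).
\end{equation}
Here $h_v=h(R)+s\,h(\zeta_1)\ge1$ at the first $b$ vertices and $h_v=h(R)-s\,h(\zeta_1)\le-1$ elsewhere. In both cases $|h_v|\le(s+1)h_*$.

Let $\mathcal E^y$ be the event that $Y_v=y$ for all but at most $\delta N$ vertices $v$. If neither $\mathcal E^+$ nor $\mathcal E^-$ occurs, then the phases disagree on at least $\beta\delta N$ edges. Comparing with a constant configuration in \eqref{eq:ising}, we see that this has $\widetilde\PP$-probability at most $2^Ne^{-2N}\le e^{-N}$.

Let $U$ be the number of $v$ with $u_v\in S$. Under $\widetilde\PP$ and given the phases, the events $u_v\in S$ are independent, with probabilities $\pi^{Y_v}$, where
\[
 \pi^y=\frac{q^y}{1+(1-q^y)R(\lambda)},\qquad\pi^+-\pi^-\ge\frac{q^+-q^-}{1+R(\lambda)}\ge\gamma .
\]
By Hoeffding's inequality, the $\widetilde\PP$-probability that $\mathcal E^y$ occurs and $|U-\pi^yN|>2\delta N$ is at most $2e^{-2\delta^2N}$. Since $4\eps=\delta^2$, we conclude that for every $b$,
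\begin{equation}\label{eq:phases}
 \PP\bigl(\text{for some }y,\ \mathcal E^y\text{ occurs and }|U-\pi^yN|\le2\delta N\bigr)\ge1-5e^{-\delta^2N}.
\end{equation}

\smallskip\noindent\emph{Step 4: balancing.} Let $r_b=\PP(\mathcal E^+)/\PP(\mathcal E^-)$ in $G_b$. For $b=N$ all the $h_v$ are equal and at least $1$. Reversing all phases in \eqref{eq:ising} then gives $\widetilde\PP(\mathcal E^-)\le e^{-2(1-2\delta)N}\widetilde\PP(\mathcal E^+)$, so $r_N>1$. In the same way $r_0<1$.

Every link factor lies in $[(1+\lambda)^{-2},1]$, and $G_{b+1}$ differs from $G_b$ only in the attachment of $s$ links. Thus $r_{b+1}\le(1+\lambda)^{4s}r_b$. So we can fix $b$ with $1\le r_b\le(1+\lambda)^{4s}$. By \eqref{eq:phases}, both $\PP(\mathcal E^+)$ and $\PP(\mathcal E^-)$ are then bounded below by a positive constant.

\smallskip\noindent\emph{Step 5: the size of $S$.} By Theorem~\ref{th:SS}(2), the indicators of any two terminals of $\Gamma$ have covariance of absolute value at least $(q^+-q^-)^2/4-4\eps>0$. So all terminals lie in one component of $\Gamma$. Hence all terminals and links lie in one component $G$ of $G_b$. The set $S\cap V(G)$ has law $\PP_\lambda^G$.

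Given $S$ on all the graphs $\Gamma_v$, its restrictions to the $N$ copies of $B$ are independent and have bounded size. The conditional mean of the size of the restriction at $v$ is within $|D(\zeta)|+1$ of $m_B(\lambda)-D(R)\mathbf 1_{u_v\in S}$. At most $(|V(\Gamma)|+s|V(B_1)|)N$ vertices lie outside the copies of $B$. By Hoeffding's inequality,
\[
 \bigl||S\cap V(G)|-Nm_B(\lambda)+D(R)U\bigr|\le C_0N
\]
except with probability exponentially small in $N$.

Put $a^y=Nm_B(\lambda)-D(R)\pi^yN$ and $\ell=|a^+-a^-|\ge\gamma|D(R)|N\ge N$. Together with \eqref{eq:phases}, the last estimate shows that, except with exponentially small probability, some $\mathcal E^y$ occurs and
\[
 \bigl||S\cap V(G)|-a^y\bigr|\le\bigl(2\delta|D(R)|+C_0\bigr)N\le\theta\gamma|D(R)|N\le\theta\ell .
\]
By Step 4, the proposition holds with $a=\min(a^+,a^-)$.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Graphs of given maximum degree}

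We need the following solution of a conjecture of Sokal.

\begin{Th}[Peters and Regts \cite{PR}]\label{th:PR}
For $\Delta\ge3$ there is an open subset of $\mathbb C$ containing $[0,\lambda_c(\Delta))$ on which $I(G,x)\ne0$ for every graph $G$ of maximum degree at most $\Delta$.
\end{Th}

\begin{proof}[Proof of Theorem~\ref{th:tilt}]
Part (1) follows from Theorems~\ref{th:crit} and~\ref{th:PR}.

For part (2), let $\pi$ be a permutation of $\{1,\dots,m\}$. Apply Proposition~\ref{pro:two} with $\theta=1/(10m)$, and let $G^*$ be the disjoint union of $m$ copies of the resulting graph. In $G^*$ the size $|S|$ lies within $\ell/10$ of $ma+j\ell$ with probability at least $c^m$, for each $j=0,\dots,m$. It lies in none of these intervals with probability at most $me^{-cN}$.

Choose an edge $u_iv_i$ in the $i$th copy, with all the $u_i$ on the same side. Replace these edges by the edges $u_iv_{i+1}$, with indices modulo $m$. A $\Delta$-regular bipartite graph has no bridge, so the new graph $G'$ is connected, as well as $\Delta$-regular and bipartite. Let $n=O(N)$ be its order, and let $Z$ be the set of the $2m$ ends of these edges.

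In both $G^*$ and $G'$, the total weight of the independent sets $S$ with a given $S\setminus Z=S_0$ lies between $\lambda^{|S_0|}$ and $\lambda^{|S_0|}(1+\lambda)^{2m}$. So the two laws of $S\setminus Z$ agree up to a constant factor. Put $p_k=\PP_\lambda^{G'}(|S|=k)$. It follows that, for some $c'>0$ and all large $N$, each interval
\[
 A_j=[ma+j\ell-\ell/5,\ ma+j\ell+\ell/5]\qquad(0\le j\le m)
\]
contains an index with $p_k\ge c'/n$, while $p_k\le e^{-c'N}$ outside these intervals.

For $1\le j\le m$, put $\tau_j=n^{-2(m+1-\pi(j))}$. Let $k_j$ be the first index to the right of $A_{j-1}$ with $p_{k_j}\ge\tau_j$. Then $k_j\in A_j$ and $p_{k_j-1}<\tau_j$. Since $i_{k+1}\le n\,i_k$, we have $\tau_j\le p_{k_j}<\lambda n\tau_j<n^2\tau_j$. So $p_{k_1},\dots,p_{k_m}$ are ordered according to $\pi$.
\end{proof}

The same tools give the range in which log-concavity is guaranteed. Put
\[
 \alpha_c(\Delta)=\frac{\lambda_c(\Delta)}{1+(\Delta+1)\lambda_c(\Delta)} .
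\]
Davies and Perkins \cite{DP} showed that this density is the threshold for approximating $i_k(G)$ in polynomial time. The addition of cliques below is taken from their paper.

\begin{Cor}\label{cor:density}
Let $\Delta\ge3$. If $\alpha<\alpha_c(\Delta)$, then all but finitely many graphs $G$ of maximum degree at most $\Delta$ satisfy $i_k(G)^2>i_{k-1}(G)i_{k+1}(G)$ for $1\le k\le\alpha|V(G)|$. If $\alpha>\alpha_c(\Delta)$, then infinitely many such graphs violate log-concavity at some $k\le\alpha|V(G)|$.
\end{Cor}

\begin{proof}
In a graph on $n$ vertices, every vertex is free or lies in $N[v]$ for some $v\in S$. Thus $n\le|F(S)|+(\Delta+1)|S|$. Taking expectations gives $m_G(x)\ge nx/(1+(\Delta+1)x)$. The first claim follows from Proposition~\ref{pro:lc} and Theorem~\ref{th:PR}, with $\lambda_1$ close to $\lambda_c(\Delta)$.

For the second, choose $\lambda>\lambda_c(\Delta)$ with $\lambda/(1+(\Delta+1)\lambda)<\alpha$. Take $G$ from Proposition~\ref{pro:two} with $\theta=1/10$, and add $MN$ disjoint copies of $K_{\Delta+1}$, where $M$ is a large constant. The number of occupied vertices in the cliques is binomial. It is within $\ell/10$ of its mean except with exponentially small probability. So the two peaks and the valley between them survive, and log-concavity fails at an index between the peaks. This index is $MN(\Delta+1)\lambda/(1+(\Delta+1)\lambda)+O(N)$, with an implied constant independent of $M$. For large $M$ it is less than $\alpha$ times the number of vertices.
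\end{proof}

\subsection{Graphs with a forbidden induced subgraph}

Here the zero-free region is provided by the following result.

\begin{Th}[Jerrum and Patel \cite{JP}]\label{th:JP}
For every subdivided claw $H$ and every $\Delta$ there is an open subset of $\mathbb C$ containing $[0,\infty)$ on which $I(G,x)\ne0$ for every $H$-free graph $G$ of maximum degree at most $\Delta$.
\end{Th}

\begin{proof}[Proof of Theorem~\ref{th:H}]
Every path is an induced subgraph of a subdivided claw. So (2) implies (1) by Theorems~\ref{th:crit} and~\ref{th:JP}.

Now suppose that $H$ is neither a path nor a subdivided claw. If $H$ has a triangle, then the $6$-regular bipartite graphs of Theorem~\ref{th:main} are $H$-free, and (1) fails. So assume that $H$ is triangle-free, and put $\ell=|V(H)|$.

\smallskip\noindent\emph{The graphs.} Replace each edge of an expander $X$ by a path of length $2\ell+1$. The resulting graph $G_0$ is bipartite, with sides $L$ and $R$ of equal size $n/2$. Let $P$ contain the middle vertex of each of these paths that lies in $R$. Then $p=|P|=\rho n$, where $\rho>0$ depends only on $\ell$.

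Attach a pendant vertex to each vertex of $P$. The new graph has maximum degree $3$ and girth greater than $\ell$, and its vertices of degree $3$ are at distance at least $\ell$ from each other. All its connected subgraphs on $\ell$ vertices are therefore paths or subdivided claws, so it is $H$-free.

Let $x$ be a large integer, fixed below. Replace each vertex of $P$ by a clique of size $2x$ and each other vertex of $G_0$ by a clique of size $x$, keeping the pendant vertices single. Replace edges by complete joins, and call the result $G$. Its maximum degree is bounded in terms of $x$. No two vertices of $H$ have the same closed neighbourhood, since $H$ is connected and triangle-free with at least three vertices. Hence $G$ is also $H$-free.

\smallskip\noindent\emph{Large independent sets of $G_0$.} There is $C=C(\ell)$ such that every independent set $J$ of $G_0$ satisfies
\begin{equation}\label{eq:stable}
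 \min\bigl(|J\triangle L|,|J\triangle R|\bigr)\le C\,(n/2-|J|).
\end{equation}
To see this, give the edges of each path the weights $\frac13,\frac23,\dots,\frac13$. The weights at each vertex add up to $1$. So the number $e$ of edges with no end in $J$ is at most $3(n/2-|J|)$. These are exactly the edges leaving the set $J\triangle R$, whose complement is $J\triangle L$. By the expansion of $X$, one of these two sets contains at most $e/\beta$ vertices of $X$. Each vertex of that set lies on a path that ends at such a vertex or contains one of the $e$ edges. So the set has at most $(2\ell+2)(3/\beta+1)e$ vertices, which proves \eqref{eq:stable}.

\smallskip\noindent\emph{A valley.} An independent set of $G$ is given by an independent set $J$ of $G_0$, one of $x^{|J|}2^{|J\cap P|}$ choices of representatives, and a set of pendant vertices attached to $P\setminus J$. Put
\[
 k_1=n/2,\qquad k_2=n/2+\lfloor p/4\rfloor,\qquad k_3=n/2+\lfloor p/2\rfloor,\qquad Z=2^px^{n/2}.
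\]
Taking $J=R$ gives $i_{k_1}(G)\ge Z$. Taking $J=L$ gives $i_{k_3}(G)\ge Z/(p+1)$.

Let $\mathrm h$ be the binary entropy function. Fix $\eps\in(0,\rho/20)$ with $\mathrm h(\eps)+\eps\le0.04\rho$, and then fix $x$ with $x^{\eps/C}\ge4$. By \eqref{eq:stable}, every independent set of size $k_2$ falls into one of three cases.
\begin{itemize}
\item $|J|\le n/2-\eps n/C$. There are at most $2^n2^px^{n/2-\eps n/C}\le2^{-n}Z$ such sets.
\item $|J\triangle R|\le\eps n$. Then at most $\eps n$ pendant vertices are available, so the size is at most $n/2+\eps n<k_2$. This case does not occur for large $n$.
\item $|J\triangle L|\le\eps n$. Then $|J\cap P|\le\eps n$, and the number of pendant vertices used is at most $p/4+\eps n\le p/3$. As $\mathrm h(1/3)<0.92$, there are at most $2^{\mathrm h(\eps)n}\,x^{n/2}2^{\eps n}\,2^{0.92p}\le2^{-0.04p}Z$ such sets.
\end{itemize}
So $i_{k_2}(G)<\min(i_{k_1}(G),i_{k_3}(G))$ for every large expander $X$, and (1) fails.
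\end{proof}

\section{Final remarks}

The positive results concern large graphs, and we have not computed how large. We do not know whether there is any graph of maximum degree at most $5$ whose independence polynomial is not unimodal.

Theorem~\ref{th:tilt} leaves open the single value $\lambda=\lambda_c(\Delta)$. There Theorem~\ref{th:PR} gives no zero-free neighbourhood, and the two phases of Theorem~\ref{th:SS} coincide. This value plays no role in Theorem~\ref{th:main}.

All the counterexamples above are built on expanders. It would be interesting to know whether large planar graphs have unimodal independence polynomials. For bounded degree, Theorem~\ref{th:crit} shows that it would suffice to keep their zeros away from $[0,1]$.

\end{document}
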